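# Descent numbers modulo $m$: equidistribution and the asymptotics of the parity bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta_n(S)$ be the number of permutations of $[n]$ with descent set $S$. We prove that these numbers become equidistributed modulo any fixed $m$, at a doubly exponential rate, as the number of nonzero digits of $n$ grows in each prime base dividing $m$. For $m=2$ we find the deviation from equidistribution asymptotically. In particular, even values strictly outnumber odd values whenever $n$ has sufficiently many binary ones. A congruence shows that the two counts also differ whenever the number of binary ones is even and at least four.

## 1. Introduction

Chebikin, Ehrenborg, Pylyavskyy and Readdy [2] introduced the descent set polynomial
$$Q_n(t)=\sum_{S\subseteq[n-1]}t^{\beta_n(S)}.$$
Its values at the $m$th roots of unity encode the distribution of $\beta_n(S)$ modulo $m$. Let $k_p(n)$ be the number of nonzero base-$p$ digits of $n$.

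**Previous results.** In [2] it is shown that the proportion of odd values of $\beta_n$ depends only on $k=k_2(n)$. Call it $\rho_k$. The known values are
$$\rho_1=1,\qquad \rho_2=\rho_3=\tfrac12,\qquad \tfrac12-\rho_4=\frac3{2^6},\qquad \tfrac12-\rho_5=\frac{3\cdot5\cdot7}{2^{13}}.$$
The factor $\Phi_2=t+1$ divides $Q_n$ exactly when $\rho_k=1/2$. The authors of [2] ask why $\rho_k-1/2$ factors so nicely.

Ehrenborg and Fox [3] found large families of cyclotomic factors when $k_2(n)\le3$, and noted that $\rho_k$ is unknown for $k\ge6$. Huang [5] studied the same numbers modulo a prime, as dimensions of projective indecomposable $0$-Hecke modules. He reduced their distribution to a finite enumeration depending on the digits of $n$, and carried it out for several small digit patterns. To my knowledge, it was not known that $\rho_k\to1/2$, or that $\rho_k\ne1/2$ for any $k\ge6$.

**New results.**

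**Theorem A.** *Fix $m\ge2$ and a primitive $m$th root of unity $\zeta$. Put $k=\max_{p\mid m}k_p(n)$. If $k$ is large enough in terms of $m$, then*
$$\frac{|Q_n(\zeta)|}{2^{n-1}}\le\exp\left(-2^{\,k/2-C_m\log^2k}\right).$$

By Fourier inversion, $\beta_n(S)$ becomes equidistributed modulo $m$ along any sequence on which $k_p(n)\to\infty$ for all primes $p\mid m$. This holds along a set of integers of density one.

For odd $m$ the condition is also necessary. Indeed, by Section 2 the proportion of values divisible by $p$ is a dyadic rational whose denominator is bounded in terms of $p$ and $k_p(n)$. If $m$ is not a prime power, then $k\to\infty$ automatically by the Senge–Straus theorem [8], so $Q_n(\zeta)=o(2^n)$ along all integers.

The main result determines the bias for $m=2$. It also shows that the exponent $k/2$ in Theorem A cannot be improved in general.

**Theorem B.** *As $k\to\infty$,*
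$$\frac12-\rho_k=\bigl(1+O(2^{-k})\bigr)\binom{2\lceil k/2\rceil}{\lceil k/2\rceil}\,2^{\,2-2^{\lfloor k/2\rfloor}-2^{\lceil k/2\rceil}}.$$

The last theorem explains the factors $3$ and $5$ in the data above.

**Theorem C.** *Let $\tau_k=Q_{2^k-1}(-1)=2^{2^k-1}(\frac12-\rho_k)$. Then $3\mid\tau_k$ for $k\ge2$, and $5\mid\tau_k$ for odd $k\ge3$. For even $k\ge4$ we have $\tau_k\equiv1\pmod5$.*

Thus **$\Phi_2$ divides $Q_n$ if and only if $k_2(n)\in\{2,3\}$, apart from at most finitely many odd values of $k_2(n)\ge7$.** I expect no exceptions, but the proof does not exclude them.

For odd primes $p$, [2, Theorem 6.1(iv)] shows that $\Phi_{2p}\mid Q_{2p}$ if and only if $\rho_{k_2(p)}=1/2$. Hence the divisibility $\Phi_{2p}^2\mid Q_{2p}$, conjectured in [2] for all primes, holds for at most $(\log X)^{O(1)}$ primes up to $X$.

**Method.** Modulo $p$, descent numbers are computed by a random recursion on a product of chains. An uncertainty principle for the Möbius transform forces this recursion to have many nonzero values (Section 4). These propagate along disjoint chains (Section 5) and cause cancellation (Section 6). Modulo $2$, the cheapest way to prevent cancellation is to confine the nonzero values to two complementary subcubes. Section 7 shows that these configurations give the whole main term.

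We use the theorems of Lucas and Kummer, the Chernoff, Hoeffding and McDiarmid inequalities, and the following result.

**Lehman–Ron theorem [6].** *Let $B_1,\dots,B_t$ be distinct $j$-sets and $A_1,\dots,A_t$ distinct $l$-sets, with $B_i\subseteq A_i$. Then there are $t$ pairwise disjoint saturated chains from $\{B_i\}$ to $\{A_i\}$, possibly with a different pairing.*

From Section 5 on, $k$ is assumed sufficiently large.

## 2. The recursion

Choose $S\subseteq[n-1]$ uniformly, and let $x_i$ be the indicator of $i\in S$. Write $\binom nT$ for the multinomial coefficient of the composition of $n$ with partial sums $T$. MacMahon's formula gives
$$H_n(x):=(-1)^{|S|}\beta_n(S)=\sum_{T\subseteq[n-1]}(-1)^{|T|}\binom nT\prod_{i\in T}x_i .$$
Put $\lambda(i)=H_i(x_1,\dots,x_{i-1})$ and $\nu(i)=H_{n-i}(x_{i+1},\dots,x_{n-1})$. Collecting the terms containing $x_i$ gives
$$H_n|_{x_i=1}-H_n|_{x_i=0}=-\binom ni\lambda(i)\nu(i).\tag{1}$$
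Collecting terms by their largest index gives
$$\lambda(i)=\sum_{0\le j<i}\binom ij u(j),\qquad u(0)=1,\quad u(j)=-x_j\lambda(j).\tag{2}$$
We set $x_n=0$. *Reversal*, $x_i\mapsto x_{n-i}$, preserves $H_n$ and exchanges $\nu(i)$ with $\lambda(n-i)$.

Fix a prime $p$, and let $n_1,\dots,n_k$ be the nonzero base-$p$ digits of $n$. By Lucas' theorem, the integers $i$ with $p\nmid\binom ni$ form the poset
$$\mathcal P=\prod_{a=1}^k\{0,\dots,n_a\},$$
ranked by digit sum. On $\mathcal P$ we regard $\lambda,\nu,u$ as $\mathbb F_p$-valued. Then (2) reads
$$\lambda(A)=\sum_{B<A}\prod_a\binom{A_a}{B_a}\,u(B).$$
So $\lambda(A)$ depends only on variables strictly below $A$, and $\nu(A)$ only on variables strictly above $A$. Call $A\ne0$ **live** if $\lambda(A)\ne0$.

Identify subsets of $[k]$ with the $0/1$ vectors in $\mathcal P$. For $p=2$ these are all of $\mathcal P$. For a function $v$ on subsets, put $Zv(A)=\sum_{B\subseteq A}v(B)$. Let $g=Zu$. Then $u(\varnothing)=g(\varnothing)=1$, and for nonempty $A\subseteq[k]$,
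$$u(A)=-x_A\lambda(A),\qquad g(A)=(1-x_A)\lambda(A).\tag{3}$$

## 3. Proof of Theorem C

Take $p=2$ and $n=2^k-1$, so that $\tau_k=\sum_x(-1)^{\lambda([k])}$. Let $\ell\in\{3,5\}$ with $\ell\le k$, and let $\mathbb Z/\ell$ rotate $\ell$ of the $k$ points. The summand is invariant under this action, so modulo $\ell$ only invariant $x$ contribute.

For invariant $x$, (2) becomes a recursion on orbits of subsets. Its coefficients count the members of one orbit contained in a fixed member of another. This matrix is the tensor product of the corresponding matrix for $2^{[\ell]}$ with the inclusion matrix of $2^{[k-\ell]}$. Only its reduction modulo $2$ matters.

For $\ell=3$ the first factor is $\left(\binom ij\right)_{0\le i,j\le3}$, which modulo $2$ is the inclusion matrix of $2^{[2]}$. Hence $\tau_k\equiv\tau_{k-1}\pmod3$.

For $\ell=5$ there are six orbits of nonempty proper subsets of $\mathbb Z/5$, each of size five. The table counts the members of each column orbit properly contained in the row set.

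| | 0 | 01 | 02 | 013 | 012 |
|---|---|---|---|---|---|
| **01** | 2 | | | | |
| **02** | 2 | | | | |
| **013** | 3 | 1 | 2 | | |
| **012** | 3 | 2 | 1 | | |
| **0123** | 4 | 3 | 3 | 2 | 2 |

Send $0,01,02,013,012,0123$ to $\{1\},\{2\},\{3\},\{1,2\},\{1,3\},\{2,3\}$ respectively, and send the empty and full sets to $\varnothing$ and $[3]$. Modulo $2$ the matrix becomes the inclusion matrix of $2^{[3]}$. Hence $\tau_k\equiv\tau_{k-2}\pmod5$.

The theorem follows from $\tau_2=\tau_3=0$ and $\tau_4=1536$. ∎

## 4. An uncertainty principle

Let $\mu$ be the uniform probability measure on $2^{[k]}$. Call a set **balanced** if its size is $\lfloor k/2\rfloor$ or $\lceil k/2\rceil$. Put
$$M=2^{\lfloor k/2\rfloor}+2^{\lceil k/2\rceil},\qquad \varphi(\alpha)=\max\left(\alpha M,\ 2\sqrt{\alpha2^k}\right)\quad(0\le\alpha\le1).$$
Since $2\le M/2^{k/2}\le3/\sqrt2$, we have
$$\tfrac{2\sqrt2}3\sqrt\alpha\,M\le\varphi(\alpha)\le\sqrt\alpha\,M.\tag{4}$$

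The next two lemmas are in the spirit of Meshulam's uncertainty inequality [7]. Their extremal configuration, two complementary subcubes, is the one in the theorem of Ellis and Sudakov on disjoint unions [4]. We use neither result.

**Lemma 1.** *Let $v$ be a function from $2^{[k]}$ to a field, with $v(\varnothing)\ne0$. One can assign to each $A\subseteq[k]$ sets $J(A),E(A),F(A)\subseteq[k]$ such that:*

- *whether $i\in J(A)$ depends only on $A\cap[i-1]$;*
- *$A\cap J(A)\subseteq E(A)\subseteq A$ and $A\setminus J(A)\subseteq F(A)\subseteq A$;*
- *$Zv(E(A))\ne0$ and $v(F(A))\ne0$.*

*In particular, $A=E(A)\cup F(A)$.*

*Proof.* We use induction, the case $k=0$ being trivial. For $B\subseteq\{2,\dots,k\}$ put $v_0(B)=v(B)$ and $v_1(B)=v(B\cup1)$. Then $Zv(B)=Zv_0(B)$ and $Zv(B\cup1)=Z(v_0+v_1)(B)$. Declare $1\in J(A)$ if and only if $v_1(\varnothing)=0$. The rest of $J(A)$ comes from the induction hypothesis, applied to $A\setminus 1$ as follows.

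If $1\notin A$, use $v_0$.

If $1\in A\cap J(A)$, use $v_0+v_1$, obtaining $E',F'$. Take $E=E'\cup1$, and choose $F\in\{F',F'\cup1\}$ with $v(F)\ne0$.

If $1\in A\setminus J(A)$, use $v_1$, obtaining $E',F'$. Take $F=F'\cup1$. Since $Zv(E'\cup1)-Zv(E')=Zv_1(E')\ne0$, we can choose $E\in\{E',E'\cup1\}$ with $Zv(E)\neq0$. ∎

For a family $\mathcal A$, write $E(\mathcal A)=\{E(A):A\in\mathcal A\}$, and similarly $F(\mathcal A)$.

**Lemma 2.** *For every $\mathcal A\subseteq 2^{[k]}$:*

*(a) $|E(\mathcal A)|+|F(\mathcal A)|\ge\varphi(\mu(\mathcal A))$.*

*(b) Suppose $\mu(\mathcal A)\ge1-\delta$ and $|E(\mathcal A)|+|F(\mathcal A)|\le(1+\delta)M$. Then there is a balanced $I$ such that $F(\mathcal A)$ contains all but $O(\sqrt\delta M)$ subsets of $I$, and $E(\mathcal A)$ contains all but $O(\sqrt\delta M)$ subsets of $I^c$.*

*Proof.* (a) The square-root bound follows from $|E(\mathcal A)||F(\mathcal A)|\ge|\mathcal A|$.

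For a set $E$, define a probability distribution $\pi_E$ by building $A$ one coordinate at a time. If $i\in J(A)\cup E$, put $i$ in $A$ exactly when $i\in E$. Otherwise toss a fair coin. If $E(A)=E$, then $\pi_E(A)=2^{s-k}$, where $s=|J(A)\cup E(A)|$. The same construction with $J(A)^c$ in place of $J(A)$ applies to $F$, with exponent $s'=|J(A)^c\cup F(A)|$. Each distribution has total mass one, so
$$|E(\mathcal A)|+|F(\mathcal A)|\ge2^{-k}\sum_{A\in\mathcal A}(2^s+2^{s'}).\tag{5}$$
As $s+s'\ge k$, every summand is at least $M$.

(b) We may assume $\delta$ is small. A summand equals $M$ exactly when $J(A)$ is balanced, $E(A)=A\cap J(A)$ and $F(A)=A\setminus J(A)$. Otherwise it is at least $5M/4$. Discard the members of the latter kind, which have measure $O(\delta)$. Put $\mathcal A_E=\{A\in\mathcal A:E(A)=E\}$. Near equality in (5) gives
$$\sum_{E\in E(\mathcal A)}\bigl(1-\pi_E(\mathcal A_E)\bigr)=O(\delta M).\tag{6}$$
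Also $\pi_E(A)\ge1/M$ on $\mathcal A_E$, so $|\mathcal A_E|\le M$.

Build a uniform set $A$ and a second set $A'$ together, one coordinate at a time. If $i\in J(A')$, put $i$ in $A'$ exactly when $i\in A\cap J(A)$. Otherwise toss a fresh coin. Given $A\in\mathcal A_E$, each $A'\in\mathcal A_E$ has probability $\pi_E(A')$. Say the run *fails* if $A,A'$ do not lie in a common $\mathcal A_E$. By (6), failure has probability $O(\delta)$.

The first $i\in J(A)\setminus J(A')$, if there is one, is recognized before coordinate $i$ is chosen. With probability $1/2$ we then have $i\in A$, which forces failure. So $J(A)\not\subseteq J(A')$ has probability $O(\delta)$. Each ordered pair in a common $\mathcal A_E$ has probability at least $M^{-3}$. Interchanging the two members when necessary, we see that only $O(\delta M^3)$ such pairs have $J(A)\ne J(A')$. The same holds for pairs with a common $F$.

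View each $A\in\mathcal A$ as an edge of colour $J(A)$ joining $E(A)$ to $F(A)$ in a bipartite graph. At each vertex $z$ choose a most frequent colour, and let $r_z$ count the edges of other colours there. We have shown that $\sum r_z^2=O(\delta M^3)$. Cauchy–Schwarz gives $\sum r_z=O(\sqrt\delta\,2^k)$.

Delete all these edges. The remaining colour classes are vertex-disjoint. Their measures $\mu_J$ therefore satisfy
$$\sum\mu_J=1-O(\sqrt\delta),\qquad \sum\varphi(\mu_J)\le(1+\delta)M.$$
By (4), $\varphi(\alpha)\ge\frac43\alpha M$ for $\alpha\le1/2$. Hence the classes of measure at most $1/2$ have total measure $O(\sqrt\delta)$, and one class has $\mu_J=1-O(\sqrt\delta)$. Take $I=J^c$. ∎

We also need an interpolation lemma. Given $W\subseteq[k]$ of odd size, call $C$ **high** if $|C\cap W|>|W|/2$.

**Lemma 3.** *Let $\Gamma\subseteq2^{[k]}$ be a down-set closed under $A\mapsto A\cup W$. For $v:\Gamma\to\mathbb F_2$, the pairs $(v(C),Zv(C))$ at high $C\in\Gamma$ can be prescribed arbitrarily, and they determine $v$.*

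*Proof.* Exactly half of $\Gamma$ is high, so it suffices to prove injectivity. Suppose all the pairs vanish but $v\ne0$. Choose $B\in\Gamma$ disjoint from $W$ and minimal such that $\gamma(T)=v(B\cup T)$ is not identically zero on $2^W$. Then $Z\gamma(T)=Zv(B\cup T)$.

Choose $T$ maximal with $\gamma(T)\ne0$. Then $T$ is not high, so $W\setminus T$ is high. This gives the contradiction
$$0=\sum_{W\setminus T\subseteq C\subseteq W}Z\gamma(C)=\sum_{U\subseteq W}2^{|T\setminus U|}\gamma(U)=\gamma(T).\qquad\blacksquare$$

## 5. Live elements propagate

Fix $p$, and put
$$L=\lceil\log_2(100pk)\rceil,\qquad R=3L(p-1),\qquad q=\exp(C_p\log^2k),$$
where $C_p$ is a sufficiently large constant.

**Lemma 4.** *Fix $x$ on a down-set $\Sigma\subseteq\mathcal P$ and on all ranks below $j$. Consider $t$ disjoint saturated chains from rank $j$ to rank $l$, each starting at a live element outside $\Sigma$. With probability at least $1-q\exp(-t/q)$, both of the following hold:*

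- *at least $t/q$ of their top elements are live;*
- *at least $t/3$ of their top elements lie weakly above a live element of rank at least $l-R$.*

*Proof.* If $B$ is live and $B'$ covers $B$, then $x_B$ has nonzero coefficient in $\lambda(B')$. So at least one value of $x_B$ makes $B'$ live, whatever the other variables are. Among any $2L$ upper covers of $B$, some value of $x_B$ therefore makes at least $L$ live.

Reveal the variables one rank per round. For each chain $C_j<\dots<C_l$, run the following process, abandoning the chain if a step fails. The process uses only elements $\ge C_j$, and these lie outside $\Sigma$.

*First phase.* For $j\le s\le l-R$, call an element $B\ge C_j$ of rank $s$ *fertile* if it has $L$ live upper covers that are $\le C_{s+R}$. This is decided in round $s$. Any $B\le C_{s+R}$ of rank $s$ differs from $C_{s+R}$ in at least $3L$ coordinates. In particular, $C_j$ is fertile with probability at least $1/2$.

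Suppose $B$ is fertile of rank $s<l-R$, with live covers $B+a$ for $a\in U$, where $|U|=L$. Here $+a$ means raising coordinate $a$ by one. Choose a set $V$ of $2L$ further coordinates in which $B$ differs from $C_{s+R}$. Fix all variables of rank $s+1$ except the $x_{B+a}$ with $a\in U$. For $a\in U$ and $b\in V$, the only unfixed variable in $\lambda(B+a+b)$ is $x_{B+a}$. So, independently for each $a\in U$, these covers make $B+a$ fertile with probability at least $1/2$. We pass to a fertile element of rank $s+1$ with probability at least $1-2^{-L}$.

*Second phase.* A surviving chain now has a live element $\le C_l$ of rank at least $l-R$. If $j>l-R$, we skip the first phase and use $C_j$. Follow any saturated chain from this element to $C_l$. Each successive element is live with conditional probability at least $1/2$.

*Concentration.* In round $s$, the outcome for a chain depends only on the rank-$s$ variables below $C_{\min(s+R,l)}$. There are at most $k^R$ of these. Since the chains are disjoint, each variable affects at most $k^R$ outcomes. Put $\xi=2^{-R}/(100pk)$. By McDiarmid's inequality, the number of survivors of a round falls more than $\xi t$ below its conditional mean with probability at most $\exp(-2\xi^2tk^{-2R})\le\exp(-t/q)$.

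There are at most $pk$ rounds. If no such shortfall occurs, at least $t/2-pk(2^{-L}+\xi)t\ge t/3$ chains survive the first phase. At least $2^{-R}t/3-pk\xi t\ge t/q$ survive the second. ∎

For $A\subseteq[k]$, let $A^+\in\mathcal P$ have digit $n_a$ for $a\in A$ and digit $0$ elsewhere. Reversal sends $A^+$ to $(A^c)^+$. For $p=2$ we have $A^+=A$.

**Lemma 5.** *Let $\mathcal T$ be a family of nonempty proper subsets of $[k]$. Let $D\le2^k$ and $t$ be positive integers, and fix $x$ on a down-set $\Sigma$. With probability at least $1-4^k\exp(-t/q)$, there is $\mathcal T_0\subseteq\mathcal T$ such that:*

*(i) at most $|\mathcal T|/D$ live sets outside $\Sigma$ are contained in members of $\mathcal T\setminus\mathcal T_0$;*

*(ii) $A^+$ is live for at least $(|\mathcal T_0|-qDt)/q$ members $A\in\mathcal T$;*

*(iii) for at least $(|\mathcal T_0|-qDt)/3$ members $A\in\mathcal T$, some live element $\le A^+$ has rank at least $\operatorname{rank}(A^+)-R$.*

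*Proof.* Process the live sets $B\subseteq[k]$ outside $\Sigma$ in a fixed order of increasing size. Assign to $B$ the first $D$ unassigned members of $\mathcal T$ containing it, or all of them if fewer remain. Give these members distinct labels in $[D]$. Let $\mathcal T_0$ consist of all assigned members. Any processed $B$ contained in a member that is never assigned must have received $D$ members. This proves (i).

Group the assigned pairs $(B,A)$ by $|B|$, $|A|$, $\operatorname{rank}(A^+)$ and label. There are at most $pk^3D\le qD$ groups, so those of size less than $t$ contain at most $qDt$ pairs in total.

Each group is a matching, determined by the variables of rank below $|B|$. The Lehman–Ron theorem joins its two sides by disjoint saturated chains. Extend each chain from its top $A$ to $A^+$. The new elements have support exactly $A$, so the chains remain disjoint. Now apply Lemma 4 to every group of size at least $t$, and take a union bound. ∎

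**Corollary 6.** *If $|\mathcal T|\ge2^{k/3}$ and no variables are fixed, then with probability at least $1-\exp(-\sqrt{|\mathcal T|}/q^3)$, at least $|\mathcal T|/(4q)$ members $A\in\mathcal T$ have $\lambda(A^+)\ne0$. The same holds for $\nu$.*

*Proof.* Take $\Sigma=\varnothing$, $D=\lceil2\sqrt{|\mathcal T|}\rceil$ and $t=\lfloor|\mathcal T|/(4qD)\rfloor$. By Lemma 1 and (3), every set is a union of two sets that are live or empty. So (i) gives
$$|\mathcal T\setminus\mathcal T_0|\le(1+|\mathcal T|/D)^2\le|\mathcal T|/2.$$
Now use (ii). Reversal gives the statement for $\nu$. ∎

## 6. Proof of Theorem A

Choose $p\mid m$ with $k_p(n)=k$. Constants in this section depend on $m$. Start with the positions $i=A^+$ for which $\{k\}\subsetneq A\subsetneq[k]$. We first select many of them in whose variables $H_n$ is affine modulo $m$.

Let $s_\ell$ denote the base-$\ell$ digit sum and $v_\ell$ the $\ell$-adic valuation. Kummer's theorem gives
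$$(\ell-1)\,v_\ell\binom ni=s_\ell(i)+s_\ell(n-i)-s_\ell(n).$$
For each prime power $\ell^b$ exactly dividing $m$, colour $i$ by $\infty$ if $\ell^b\mid\binom ni$, and by $s_\ell(i)$ otherwise. Since $s_\ell(n)=O(k)$, there are $O(k)$ colours. Keep a largest class on which all these colourings are constant. Its members have the same rank in $\mathcal P$.

Suppose $i<j$ lie in this class and $\ell^b\nmid\binom n{\{i,j\}}$. Put $d=j-i$. This trinomial coefficient is a multiple of each of $\binom ni$, $\binom ji$ and $\binom nd$. Therefore
$$s_\ell(i)=s_\ell(j),\qquad s_\ell(d)<b(\ell-1),\qquad v_\ell\binom nd<b.$$
If $d$ has a nonzero digit in place $r$, then $n$ has one in some place from $r$ to $r+b-1$, since otherwise adding $d$ and $n-d$ would produce $b$ carries. So $d$ has bounded digit sum and $O(k)$ available places, which leaves $k^{O(1)}$ possibilities.

A greedy choice now gives a family $\mathcal T$ of size at least $2^k/k^{O(1)}$ such that $m\mid\binom n{\{i,j\}}$ for any two of its positions. Hence $H_n$ is affine modulo $m$ in the corresponding variables. By (1), the coefficient $c_i$ of $x_i$ is $-\binom ni\lambda(i)\nu(i)$ modulo $p$.

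Since
$$\zeta^{\beta_n(S)}=\tfrac12(\zeta^{H_n}+\zeta^{-H_n})+\tfrac12(-1)^{|S|}(\zeta^{H_n}-\zeta^{-H_n}),$$
it suffices to bound $\mathbb E[\sigma^{|S|}\zeta^{H_n}]$ for $\sigma=\pm1$ and every primitive $\zeta$. Averaging first over the selected variables gives
$$\left|\mathbb E[\sigma^{|S|}\zeta^{H_n}]\right|\le\mathbb E\prod_i\frac{|1+\sigma\zeta^{c_i}|}2 .$$
Call $i$ *good* if $\sigma\zeta^{c_i}\ne1$. Each good factor is at most $\cos(\pi/2m)$.

*Case 1: we do not simultaneously have $\sigma=-1$, $p=2$ and $m\equiv2\pmod4$.* Then $i$ is good whenever $p\nmid c_i$. The values $\lambda(i)$ depend on lower ranks and the values $\nu(i)$ on higher ranks. Apply Corollary 6 to $\lambda$ on $\mathcal T$. Then condition on the lower ranks and apply it to $\nu$ on the members with $\lambda\ne0$.

*Case 2: $\sigma=-1$, $p=2$ and $m\equiv2\pmod4$.* Then $i$ is good whenever $\lambda(i)=0$. Apply Corollary 6 to the sets $A\setminus\{k\}$ with $A\in\mathcal T$. Among their variables, $\lambda(A)$ involves only $x_{A\setminus\{k\}}$. Conditional on all other variables, the $\lambda(A)$ with $A\setminus\{k\}$ live are therefore independent fair bits. Apply Chernoff's inequality to them.

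In both cases there are at least $|\mathcal T|/(16q^2)$ good positions, except with probability $\exp(-2^{k/2}/q^{O(1)})$. The theorem follows. ∎

## 7. Proof of Theorem B

Take $p=2$ and $n=2^k-1$. Put $\chi=(-1)^{\lambda([k])}$, so that $\mathbb E\chi=1-2\rho_k$. By (1), $\lambda([k])$ is affine in the variables of any one rank, with coefficients $\lambda(A)\nu(A)$. This gives the following principle.

> **Cancellation.** Condition on any set of variables, and let $\mathcal T$ be a family of sets of one size whose variables remain free. Then the conditional mean of $\chi$ is at most, in absolute value, the conditional probability that $\lambda\nu$ vanishes on all of $\mathcal T$.

Put $\Lambda=\log k$ and $\varepsilon=\exp(-\Lambda^3)$. Any fixed positive power of $\varepsilon$ is eventually smaller than any fixed power of $1/q$. Call a set **small** if its size is less than $0.49k$.

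For balanced $I$, the **$I$-pattern** consists of the $M-2$ conditions
$$x_A=1\quad(\varnothing\ne A\subseteq I),\qquad x_A=0\quad(\varnothing\ne A\subseteq I^c).$$
Over $\mathbb F_2$ we have $Z\mathbf 1_{2^I}=\mathbf 1_{2^{I^c}}$. If the pattern holds, then $u=\mathbf 1_{2^I}$, $g=\mathbf 1_{2^{I^c}}$ and $\lambda=u+g$ solve the recursion, whatever the other variables are. In particular, $\chi=1$.

Let $\mathcal S_I$ be the event that the $I$-pattern is violated at no more than $\varepsilon^{1/5}M$ small sets. Let $\mathcal S_I'$ be its image under reversal.

### 7.1. The main term

**Proposition 7.** $\ \mathbb E[\chi\mathbf 1_{\mathcal S_I}]=(1+O(2^{-k}))\,2^{2-M}$.

*Proof.* Condition on $x$ on the down-set $\Sigma=2^I\cup2^{I^c}$, and let $h$ be the number of violations. At most $2^{0.1k}$ sets in $\Sigma$ are not small. So on $\mathcal S_I$,
$$h\le2\varepsilon^{1/5}M\le2^{k/2}/q^{10}.\tag{7}$$
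Each assignment on $\Sigma$ has probability $2^{2-M}$, and at most $2^{kh}$ assignments have $h$ violations. It suffices to show that for $h\ge1$ the conditional mean of $\chi$ has absolute value at most $4^{-kh}$.

Complementing a descent set preserves its descent number. Hence replacing $x$ by $1-x$ preserves $\lambda$ and exchanges the patterns of $I$ and $I^c$. We may thus assume that at least $h/2$ violations are subsets of $I$.

Let $\mathcal V$ be the family of subsets of $I$ containing a violation, and put $N=|\mathcal V|\ge h/2$. Consider the sets $A\ne[k]$ with $A\cap I\in\mathcal V$ and $A\not\subseteq I$, and let $\mathcal T$ consist of those of the most common size. Then
$$\mathcal T\cap\Sigma=\varnothing,\qquad|\mathcal T|\ge N2^{k/2}/(2k).$$
Apply Lemma 5 with $t=\lceil6kqh\rceil$ and $D=\lfloor|\mathcal T|/(4qt)\rfloor$. It fails with probability at most $\exp(-4kh)$. By (i), at most $q^3h$ live sets outside $\Sigma$ lie below members of $\mathcal T\setminus\mathcal T_0$.

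We next bound $|\mathcal T\setminus\mathcal T_0|$. Put $d=u+\mathbf 1_{2^I}$, so that $Zd=g+\mathbf 1_{2^{I^c}}$. For $A\in\mathcal T$, choose a minimal violation $B\subseteq A\cap I$. Then $\lambda(B)=1$ and $x_B=0$, so $Zd(B)=1$. Apply Lemma 1 to
$$v(T)=\sum_{B'\subseteq B}d(B'\cup T)\qquad(T\subseteq B^c),$$
for which $v(\varnothing)=1$ and $Zv(T)=Zd(B\cup T)$. Its decomposition of $A\setminus B$ yields $A=E\cup F$ with $B\subseteq E$, $Zd(E)\ne0$ and $d(F)\ne0$. The possibilities are limited:

- Since $E\not\subseteq I^c$, we have $g(E)\ne0$. By (3), $E$ is a violation or a live set outside $\Sigma$.
- If $F\not\subseteq I$, then $u(F)\ne0$, and the same alternative holds for $F$.
- If $F\subseteq I$, then $F\in\mathcal V$, because $u=1$ on subsets of $I$ containing no violation.

Using (7), we conclude that
$$|\mathcal T\setminus\mathcal T_0|\le(q^3h+h)(q^3h+h+N)\le q^7hN\le|\mathcal T|/2.$$
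By (ii), at least $|\mathcal T|/(4q)\ge h2^{k/2}/q^2$ members of $\mathcal T$ are live.

The values $\nu(A)$ for $A\in\mathcal T$ involve only variables of higher rank outside $\Sigma$. Their joint law is therefore unaffected by conditioning on $\Sigma$ and on lower ranks. By Corollary 6, $\nu$ vanishes on all the live members with probability at most $\exp(-\sqrt{h2^{k/2}}/q^4)\le\exp(-4kh)$. Cancellation now gives the bound $2\exp(-4kh)\le4^{-kh}$. ∎

### 7.2. The probability that the recursion dies out

Define the random down-set
$$\Delta=\{A:\text{every live subset of }A\text{ is small}\},\qquad\alpha=\mu(\Delta).$$

**Proposition 8.** *(a) Uniformly for $\varepsilon/2\le\alpha_0\le1-\varepsilon$, with $a=\min(\alpha_0,1-\alpha_0)$,*
$$\mathbb P(\alpha=\alpha_0)\le2^{-\varphi(\alpha_0)+o(\sqrt a)M}.$$
*(b) The probability that $\alpha>1-\varepsilon$ and no $\mathcal S_I$ holds is at most $2^{-M-\sqrt\varepsilon M/3}$.*

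*Proof.* For both parts, fix $\alpha_0\ge\varepsilon/2$ and put
$$a=\max\{\min(\alpha_0,1-\alpha_0),\ \varepsilon/2\},\qquad\eta=k^{-1/3}a.$$
We show that when $\alpha=\alpha_0$, the function $u$ agrees on most of $\Delta$ with one of a short deterministic list of functions. We then bound the probability of agreement with each.

Let $\mathcal B=\{A:\bigl||A|-k/2\bigr|\le k^{0.6}\}$. Hoeffding's inequality gives $\mu(\mathcal B^c)\le2\exp(-2k^{0.2})$.

*Step 1: approximating $\Delta$.* We use the low-degree approximation of monotone functions, as in Bshouty and Tamon [1]. Let $f$ be the indicator of a down-set of measure $\alpha_0$. By monotonicity, its Fourier–Walsh coefficients satisfy
$$\sum_U|U|\hat f(U)^2=\frac14\sum_i\mathbb P_A\bigl(f(A)\ne f(A\triangle\{i\})\bigr)=\mathbb E_A\bigl[f(A)(k/2-|A|)\bigr]\le2k^{0.6}a.$$
For the last inequality, note that $f$ may be replaced by $f-1$ in the expectation.

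Truncating at degree $k/100$ thus gives mean squared error at most $200k^{-0.4}a=o(\eta)$. Let $\mathcal T$ consist of the members of $\mathcal B$ at which the truncation is at least $1/2$. It differs from the down-set on measure at most $\eta$. The Fourier coefficients are multiples of $2^{-k}$ in $[-1,1]$, and at most $2^{0.09k}$ are retained. So there are at most $\exp(2^{0.1k})$ possible families $\mathcal T$.

*Step 2: few live sets.* Apply Lemma 5 to every such $\mathcal T$, with
$$\Sigma=\varnothing,\qquad t=\lceil kq2^{k/2}\rceil,\qquad D=\lfloor\eta2^k/(qt)\rfloor.$$
All the conclusions hold except with probability $2^{-3M}$. Assume that they hold and that $\alpha=\alpha_0$. Choose $\mathcal T$ with $\mu(\mathcal T\triangle\Delta)\le\eta$.

The members counted in (iii) lie outside $\Delta$, so $\mu(\mathcal T_0)\le4\eta$. Let $\Gamma$ be the down-set generated by $(\mathcal T\cap\Delta)\setminus\mathcal T_0$. Then $\Gamma\subseteq\Delta$ and $\mu(\Delta\setminus\Gamma)\le5\eta$. By (i), $\Gamma$ contains at most $2^k/D\le M\exp(2\Lambda^3)$ live sets. All of them are small.

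*Step 3: a short description of $u$.* Let $w$ be the least odd integer exceeding $\Lambda^4$. Choose a uniform $w$-set $W$, and put
$$\Gamma_W=\{A:A\cup W\in\Gamma\}\subseteq\Gamma.$$
For an independent uniform $A$, the law of $A\cup W$ has density $2^w\binom{|C|}w/\binom kw$ at $C$ with respect to $\mu$. This density is $1+O(wk^{-0.4})$ on $\mathcal B$ and at most $2^w$ everywhere. The smaller of $\Gamma$ and its complement has measure at most $2a$. Integrating the density over it gives
$$\mathbb E_W\,\mu(\Gamma\setminus\Gamma_W)=O(wk^{-0.4}a)=o(\eta).$$

By Hoeffding's inequality for sampling without replacement, a given small set is high with probability at most $\exp(-w/5000)$. Markov's inequality now gives a $W$ such that $\mu(\Gamma\setminus\Gamma_W)\le\eta$ and $\Gamma$ contains at most $M\exp(-c\Lambda^4)$ high live sets. Here $c>0$ is absolute.

Use Lemma 3 on the whole cube to define $u^*$. Its pair at a high set $C$ is to be $(u(C),g(C))$ if $C\in\Gamma_W$, and $(0,0)$ otherwise. Lemma 3 on $\Gamma_W$ shows that $u^*=u$ on $\Gamma_W$. As $\Gamma_W$ is nonempty, $u^*(\varnothing)=1$.

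The function $u^*$ is specified by $W$ and at most $M\exp(-c\Lambda^4)$ nonzero pairs with their locations. Hence $(\mathcal T,u^*)$ belongs to a deterministic list of at most $2^{\eta M}$ entries, each with $u^*(\varnothing)=1$ and $|\mu(\mathcal T)-\alpha_0|\le\eta$.

Let $E,F$ be the maps given by Lemma 1 for $u^*$. For $A\in\Gamma_W$, (3) gives
$$x_{E(A)}=0,\qquad x_{F(A)}=1,\tag{8}$$
where a condition on $x_\varnothing$ is deemed true. Thus (8) holds for all but $7\eta2^k$ members of $\mathcal T$.

*Step 4: the probability for one entry.* Fix an entry of the list and let $x$ be uniform. Let $\mathcal G$ be the event that (8) holds for all but $7\eta2^k$ members of $\mathcal T$. The *degree* of a condition is the number of $A\in\mathcal T$ that give it in (8). On $\mathcal G$, the false conditions have total degree at most $14\eta2^k$.

Call a condition *light* if it concerns a nonempty set and has degree less than $\theta=\sqrt{\eta2^k}$. Let $Y$ be the total degree of the light conditions. The total degree of the false light conditions has mean $Y/2$. It is a sum of independent variables in $[0,\theta]$, one for each set. If $Y\ge100\sqrt{\alpha_0\eta}\,2^k$, then $14\eta2^k\le Y/4$, so Chernoff's inequality and (4) give
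$$\mathbb P(\mathcal G)\le\exp(-Y/16\theta)\le2^{-3\varphi(\alpha_0)}.\tag{9}$$

Otherwise, let $\mathcal A$ consist of the members of $\mathcal T$ that give no light condition, and let $\Pi$ be the set of conditions they give. Then $\mu(\mathcal A)\ge\alpha_0-101\sqrt{\alpha_0\eta}$. By Lemma 2(a),
$$|\Pi|=|E(\mathcal A)|+|F(\mathcal A)|\ge\varphi(\alpha_0)-O(\sqrt\eta M).$$
On $\mathcal G$, at most $14\eta2^k/\theta\le7\sqrt\eta M$ conditions in $\Pi$ are false. Any $r$ distinct conditions on nonempty sets hold together with probability at most $2^{-r}$. Restrict to $\min(|\Pi|,2M)$ conditions and sum over the possible sets of false ones. Since $\log(1/\eta)=O(\Lambda^3)$, this gives
$$\mathbb P(\mathcal G)\le2^{-\min(|\Pi|,2M)+O(\sqrt\eta\Lambda^3M)}.\tag{10}$$
We have $\sqrt\eta\Lambda^3=o(\sqrt a)$. Summing (9) and (10) over the list proves (a).

*Step 5: part (b).* Let $\alpha_0>1-\varepsilon$, so that $a\le\varepsilon$. The exceptional event of Step 2, the entries covered by (9), and the entries with $|\Pi|\ge(1+\sqrt\varepsilon)M$ together contribute at most $2^{-M-\sqrt\varepsilon M/2}$.

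For any other entry, Lemma 2(b) applies with $\delta=\sqrt\varepsilon$. So $\Pi$ contains all but $O(\varepsilon^{1/4}M)$ conditions of some $I$-pattern. On $\mathcal G$ that pattern has $O(\varepsilon^{1/4}M)$ violations, and $\mathcal S_I$ holds. Summing over the at most $2^k+1$ values of $\alpha_0$ proves (b). ∎

### 7.3. Completion of the proof

Define $\Delta'$ and $\alpha'$ in the same way from the reversed variables $x_{A^c}$. Let $\mathcal F$ be the $\sigma$-algebra generated by the $x_A$ for which $A$ or $A^c$ is small.

By induction on size, the minimal non-small live sets are exactly the minimal non-small $B$ with
$$\sum_{C\subseteq B,\ C\text{ small}}u(C)\ne0.$$
So these sets, and hence $\Delta$, depend only on the variables of small sets. It follows that $\alpha$ and $\alpha'$ are independent and $\mathcal F$-measurable.

**Lemma 9.** *If $\alpha+\alpha'\le1-2^{-0.1k}$, then $|\mathbb E[\chi\mid\mathcal F]|\le\exp(-2^{0.58k})$.*

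*Proof.* Condition on $\mathcal F$. At least $2^{0.9k}$ sets $A$ satisfy $A\notin\Delta$ and $A^c\notin\Delta'$. For such an $A$, choose a minimal non-small live $B\subseteq A$. If $B=A$, then $\lambda(A)=1$. Otherwise, setting all free variables except $x_B$ to zero makes $\lambda(A)$ equal to $x_B$ plus a constant. So $\lambda(A)$ is a nonzero multilinear polynomial in the free variables. The same holds for $\nu(A)$, in disjoint variables.

Their monomials are chains of sets with sizes between $0.49k$ and $0.51k$, so $\lambda(A)\nu(A)$ has degree at most $0.02k$. A nonzero multilinear polynomial of degree $r$ is nonzero on at least a $2^{-r}$ fraction of the Boolean cube. Hence $\lambda(A)\nu(A)=1$ with probability at least $2^{-0.02k}$.

This product involves only sets within Hamming distance $0.02k$ of $A$. A Hamming ball of radius $0.04k$ has at most $2^{0.25k}$ points. We can therefore greedily choose $2^{0.6k}$ such sets $A$, all of one size, whose products involve disjoint variables. Cancellation finishes the proof. ∎

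Let $\mathcal S$ be the union of all the events $\mathcal S_I$ and $\mathcal S_I'$. It is $\mathcal F$-measurable.

**The contribution outside $\mathcal S$.** By Lemma 9, it suffices to bound the probability that $\mathcal S$ fails and $\alpha+\alpha'>1-2^{-0.1k}$. By symmetry we may assume $\alpha\ge\alpha'$. Proposition 8(b) handles $\alpha>1-\varepsilon$.

For any remaining pair of values $(\alpha_0,\alpha_0')$, put $a=1-\alpha_0$. Then
$$\varepsilon\le a\le\tfrac12+o(1),\qquad(1-o(1))a\le\alpha_0'\le1-\varepsilon.$$
By independence, Proposition 8(a) and (4), this pair has probability at most $2^{-\kappa M}$, where
$$\kappa=1-a+\left(\tfrac{2\sqrt2}3-o(1)\right)\sqrt a\ \ge\ 1+0.2\sqrt\varepsilon .$$
Here we used $a\le0.71\sqrt a$ and $2\sqrt2/3>0.94$. There are at most $(2^k+1)^2$ pairs, and $\sqrt\varepsilon M$ grows faster than any power of $k$. Therefore
$$\mathbb E[\chi\mathbf 1_{\mathcal S^c}]=O(2^{-M-k}).\tag{11}$$

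**The contribution of $\mathcal S$.** Suppose $I\ne I'$ are balanced, and choose $i\in I\triangle I'$. The $I'$-pattern has at least $2^{\lfloor k/2\rfloor-1}\ge M/6$ conditions on sets containing $i$. None of these is a condition of the $I$-pattern. So $\mathcal S_I\cap\mathcal S_{I'}$ requires all but $o(M)$ of at least $7M/6-2$ fixed distinct conditions to hold. It has probability at most $2^{-1.1M}$.

The same bound holds for two reversed events. It also holds for $\mathcal S_I\cap\mathcal S'_{I'}$, for any balanced $I,I'$, since these two events use disjoint variables and each has probability $2^{-(1-o(1))M}$. There are at most $2^{k+1}$ events, so all overlaps together contribute $O(2^{-M-k})$.

The number of balanced sets is $\binom{2\lceil k/2\rceil}{\lceil k/2\rceil}$. Proposition 7, its reversal and (11) now give
$$1-2\rho_k=\mathbb E\chi=\bigl(1+O(2^{-k})\bigr)\cdot2\binom{2\lceil k/2\rceil}{\lceil k/2\rceil}\,2^{2-M}.$$
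This is Theorem B. ∎
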